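\documentclass[reqno,10pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[margin=2.7cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathcal K}
\newcommand{\hK}{\mathsf h\mathcal K}
\newcommand{\C}{\mathcal C}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\V}{\mathcal V}
\newcommand{\oc}{{!}}
\newcommand{\dd}{\mathsf d}
\newcommand{\bd}{\bar{\mathsf d}}
\newcommand{\pp}{\mathsf p}
\newcommand{\cc}{\mathsf c}
\newcommand{\bc}{\bar{\mathsf c}}
\newcommand{\ww}{\mathsf w}
\newcommand{\bw}{\bar{\mathsf w}}
\newcommand{\mm}{\mathsf m}
\newcommand{\ot}{\otimes}
\newcommand{\To}{\Rightarrow}
\newcommand{\Com}{\mathsf{SymCMon}(\K)}
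\newcommand{\Prof}{\mathsf{Prof}}

\title{Coderelictions in monoidal bicategories: coherence, uniqueness, and free exponentials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Fiore, Gambino and Hyland constructed a codereliction on the bicategory of profunctors. Their definition presupposes that sums of maps are coproducts and that dereliction has a left adjoint, and they left open which coherence conditions are needed in general. We give such conditions and prove that they can be met, in an essentially unique way, whenever the axioms hold up to unspecified isomorphisms. We deduce that the free exponential of every additive symmetric monoidal bicategory has a codereliction. If sums are coproducts, it is automatically left adjoint to dereliction and satisfies the axioms of Fiore, Gambino and Hyland.
\end{abstract}

\maketitle

\section{Introduction}

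\subsection*{Context and motivation}
In a model of linear logic, a map $\oc A\to B$ is viewed as a non-linear map from $A$ to $B$. A codereliction $\bd_A\colon A\to\oc A$ extracts its derivative at the origin, and the rules of differential calculus follow from three equations on $\bd$ \cite{Fiore,BCLS}. Fiore, Gambino and Hyland \cite{FGH} brought this theory to symmetric monoidal bicategories. Their main result, \cite[Theorem~8.6]{FGH}, is that the bicategory $\Prof$ of profunctors has a codereliction, which differentiates analytic functors between presheaf categories.

In a bicategory the three equations become invertible 2-cells, and one must decide which equations these should satisfy. This question is raised in \cite{FGH} and avoided there by means of Hypothesis~7.1: sums of maps are coproducts in the hom-categories, and the dereliction $\dd_A\colon\oc A\to A$ has a left adjoint. The hypothesis provides canonical 2-cells, whose invertibility in $\Prof$ is checked by calculating with coends. It also excludes every non-trivial ordinary differential category, viewed as a locally discrete bicategory.

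In dimension one the picture is complete. The free exponential, given by cofree commutative comonoids, always has a codereliction in the presence of biproducts \cite{BLO,Lemay1}, and coderelictions are unique \cite{Lemay2}. Our aim is to obtain an equally complete picture in dimension two.

\subsection*{Main contributions}
Call a symmetric monoidal bicategory $\K$ \emph{additive} if it has finite biproducts and the tensor product preserves them in each variable. Write $\hK$ for its category of objects and isomorphism classes of maps. Definition~\ref{def:coh} introduces \emph{coherent coderelictions} for any linear exponential pseudocomonad on an additive $\K$. We prove the following.

\begin{enumerate}
\item \emph{Coherence and uniqueness} (Theorem~\ref{thm:coh}). A coherent codereliction exists if and only if $\hK$ has a codereliction in the ordinary sense. It then has a universal property, and so is unique up to an essentially unique equivalence. Existence and uniqueness also hold for $\infty$-categories (Theorem~\ref{thm:infty}).
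\item \emph{Comparison} (Theorem~\ref{thm:adj}). Suppose that sums are coproducts. A codereliction in the sense of \cite{FGH} exists if and only if $\hK$ has a codereliction and there is one further 2-cell, between two maps $I\to\oc I$, that is inverted by $\dd_I$.
\item \emph{Existence} (Theorem~\ref{thm:free}). If $\K$ has cofree symmetric pseudocomonoids, the resulting pseudocomonad has a coherent codereliction. If sums are coproducts, then $\dd$ has a left adjoint, which is a codereliction in the sense of \cite{FGH}.
\end{enumerate}

Thus \cite[Theorem~8.6]{FGH} is an instance of a theorem about all free exponentials, and half of the hypothesis of \cite{FGH} becomes a conclusion. We also obtain a coherent chain rule (Corollary~\ref{cor:tangent}) and the case of enriched profunctors (Corollary~\ref{cor:prof}). Examples show that freeness, additivity and the 2-cell in (2) cannot be omitted. We do not treat $(\infty,2)$-categories.

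\subsection*{Technical aspects}
The pseudomonoid $\oc I$ acts on $\oc A$ by rescaling, and we require all our 2-cells to respect this action. A codereliction on $\hK$ gives an element of $\oc I$ which acts, up to isomorphism, as the projection onto terms of degree at most one. The bilimit of its iterates splits it coherently, and the chain rule in $\hK$ allows this splitting to be lifted to coalgebras.

Several ingredients come from earlier work. Splitting a homotopy idempotent by iterating it is a standard device of homotopy theory. Square-zero extensions $I\oplus A$ are used in dimension one in \cite{BLO,Lemay1}, and the associated tangent structure in \cite{CLL}. The comonoid associated to $\{0,1,2\}$ with truncated addition, from which we derive the adjunction, is used by Ehrhard and Walch \cite{EW} to express Taylor expansion with a remainder. (Their `coherent differentiation' concerns partial sums, rather than higher cells.)

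\subsubsection*{Outline of the paper}
Section~\ref{sec:pre} fixes notation. We define coherent coderelictions in Section~\ref{sec:def} and prove the coherence theorem in Section~\ref{sec:coh}. Sections~\ref{sec:adj} and~\ref{sec:free} treat adjointness and free exponentials, and Section~\ref{sec:ex} contains the examples.

\subsubsection*{References and conventions}
We use the definitions of \cite{FGH,DS}. Limits and colimits are bicategorical, and we usually drop the prefix from `pseudocoalgebra', `pseudomodule' and `pseudocomonoid'. An equation between maps is an equation in $\hK$. We write $(f,g)$ for pairing and $[f,g]$ for copairing.

\section{Preliminaries}\label{sec:pre}

Let $\K$ be an additive symmetric monoidal bicategory; a closed one with biproducts is always additive. By \cite[Theorem~2.9]{FGH} and the comments after it, we may take $\K$ to be a symmetric Gray monoid whose constraints involving the unit $I$ are identities. Biproducts provide sums $f+g$ and zero maps, which composition and tensor preserve up to natural isomorphism. We call $\K$ \emph{locally cocartesian} if these are the coproducts and initial objects of the hom-categories, as in \cite[Hypothesis~7.1(i)]{FGH}. This is assumed only when stated.

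\subsection*{The exponential}
Until Section~\ref{sec:free}, fix a linear exponential pseudocomonad $(\oc,\pp,\dd)$ on $\K$. Its 2-category of coalgebras $\C$ has finite products given by $\ot$ and $I$ \cite[Proposition~4.15]{FGH}. The cofree coalgebra $FB$ has underlying object $\oc B$, and \emph{transposition} is the equivalence
\[
\C[X,FB]\simeq\K[X,B],\qquad f\mapsto\dd f .
\]
We write $\mm\colon\oc A\ot\oc B\to\oc(A\ot B)$ and $\mm^0\colon I\to\oc I$ for the monoidal structure, $\cc,\ww$ for contraction and weakening, and $\bc,\bw$ for cocontraction and coweakening. These maps and $\pp$ are coalgebra morphisms. By \cite[Sections~4--6]{FGH}, with $\mathsf r$ the braiding,
\begin{gather}
\dd\mm=\dd\ot\dd,\quad \ww\mm=\ww\ot\ww,\quad \dd\bc=\dd\ot\ww+\ww\ot\dd,\quad \dd\bw=0,\quad\ww\bw=1,\label{eq:basic}\\
\mm(\bw\ot1)=\bw\ww,\qquad \mm(\bc\ot1)=\bc(\mm\ot\mm)(1\ot\mathsf r\ot1)(1\ot1\ot\cc).\label{eq:dist}
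\end{gather}
For maps $f,g\colon\oc A\to\oc B$, put $f*g=\bc(f\ot g)\cc$. If $f$ and $g$ are coalgebra morphisms then so is $f*g$, and $\dd(f*g)\cong\dd f+\dd g$ naturally in coalgebra 2-cells.

\begin{definition}[\cite{Fiore}]
A \emph{codereliction on $\hK$} is a natural transformation $\bd_A\colon A\to\oc A$ on $\hK$ satisfying the linear, strength and chain rules:
\[
\text{(L)}\ \ \dd\bd=1,\qquad
\text{(S)}\ \ \mm(\bd\ot1)=\bd(1\ot\dd),\qquad
\text{(C)}\ \ \pp\bd=\bc(\bd\bd\ot\pp\bw).
\]
\end{definition}

Naturality at $A\to0$ gives $\ww\bd=0$. As observed in \cite{Lemay2}, (L) and (S) determine $\bd$. Indeed, if $\bd'$ also satisfies them, then $\bd_A=\mm(\bd_A\ot\bd'_I)=\bd'_A$, by (S) and its mirror image.

\subsection*{Scalars and modules}
The coalgebra $R=FI$ is a symmetric pseudomonoid in $\C$ under $\mm$ and $\mm^0$, and $\mm_{I,A}$ makes $FA$ an $R$-module in $\C$ \cite[Lemmas~4.10 and~4.11]{FGH}. Let $\E$ and $\M$ be the bicategories of $R$-modules in $\C$ and in $\K$, respectively. We use three formal properties of modules.

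\begin{enumerate}
\item[(M1)] The forgetful pseudofunctor $\M\to\K$ reflects equivalences and creates bilimits, as it does for the pseudoalgebras of any pseudomonad.
\item[(M2)] For a map $s\colon I\to R$ in $\K$ and a module $(M,a)$, put $s_M=a(s\ot1)$. The braiding of $R$ makes $s_M$ a module morphism, pseudonaturally in $M$. We have $(s+t)_M=s_M+t_M$ and $(s\cdot t)_M=s_Mt_M$, where $s\cdot t=\mm(s\ot t)$.
\item[(M3)] The pseudocomonad $\oc$ lifts to a pseudocomonad $H$ on $\M$, where $HM$ is $\oc M$ with action $\oc a\,\mm(\pp\ot1)$. Its bicategory of coalgebras is $\E$.
\end{enumerate}

In (M3), the lifting applies the monoidal pseudocomonad $\oc$ to $M$ and restricts scalars along $\pp\colon R\to\oc R$. An $H$-coalgebra and an object of $\E$ both consist of an action $a$, a coalgebra structure $z$, and an invertible 2-cell $za\cong\oc a\,\mm(\pp\ot z)$. The equations making $z$ a module morphism say that the constraints of $a$ are coalgebra 2-cells, and conversely; compare \cite[Remark~3.10]{FGH}.

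Finally, $s_{\oc A}=\mm(s\ot1)$ commutes in $\hK$ with every $\oc f$, and
\begin{equation}\label{eq:scal}
\ww s_{\oc A}=\ww s\ot\ww,\qquad \dd s_{\oc A}=\dd s\ot\dd,\qquad \mm(s_{\oc A}\ot1)=s_{\oc(A\ot B)}\mm .
\end{equation}

\section{Coherent coderelictions}\label{sec:def}

The idea of the definition is that $[\bw,\bd]\colon I\oplus A\to\oc A$ should be the inclusion of a subcoalgebra stable under rescaling: the first infinitesimal neighbourhood of the origin.

\begin{definition}\label{def:coh}
A \emph{coherent codereliction} is a family of morphisms $\iota_A\colon DA\to FA$ in $\E$, for $A\in\K$, such that
\begin{enumerate}
\item[(i)] $q_A=(\ww,\dd)\iota_A\colon DA\to I\oplus A$ is an equivalence in $\K$;
\item[(ii)] $\mm(\iota_I\ot1)\colon DI\ot\oc A\to\oc A$ factors through $\iota_A$ in $\hK$.
\end{enumerate}
\end{definition}

\begin{remark}
Condition (i) expresses (L). The 2-cell making $\iota_A$ a coalgebra morphism expresses (C), and the one making it a module morphism expresses (S) with $B=I$. The coherence conditions on these cells are the usual axioms for coalgebras, modules and their morphisms. Pseudonaturality and the other instances of (S) will be derived in Corollary~\ref{cor:mod}.
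\end{remark}

\begin{lemma}\label{lem:rec}
Let $\iota_A\colon DA\to FA$ be morphisms in $\C$ satisfying \textup{(i)} and \textup{(ii)}. Then $\iota_Aq_A^{-1}=[\bw,\bd_A]$, where $\bd$ is a codereliction on $\hK$.
\end{lemma}

\begin{proof}
Write $\iota_Aq_A^{-1}=[u_A,\bd_A]$, so that $\ww u=1$, $\dd u=0$, $\ww\bd=0$ and $\dd\bd=1$. A map $g$ which factors through $\iota_A$ satisfies $g=u\ww g+\bd\dd g$. Put $e=\bd_I$. By (ii) and \eqref{eq:scal},
\[
(u_I)_{\oc A}=u_A\ww,\qquad e_{\oc A}=\bd_A\dd .
\]
Precomposing the first equation with $\bw$ and using \eqref{eq:dist} gives $u_A=\bw$. The second gives $e_{\oc A}\bd=\bd$. Hence, for $f\colon A\to B$,
\[
\oc f\,\bd=e_{\oc B}\,\oc f\,\bd=\bd\dd\,\oc f\,\bd=\bd f,\qquad
\mm(\bd\ot1)=e_{\oc(A\ot B)}\mm(\bd\ot1)=\bd\dd\mm(\bd\ot1)=\bd(1\ot\dd).
\]
For (C), consider the coalgebra morphism $\kappa=\bc(\oc\bd\ot\pp\bw)\colon FA\to F\oc A$. Its transpose is $\bd\dd+\bw\ww$, so $\kappa\iota_A$ and $\pp\iota_A$ both have transpose $\iota_A$. They are therefore isomorphic, and $\pp\bd=\kappa\bd=\bc(\bd\bd\ot\pp\bw)$.
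\end{proof}

\section{The coherence theorem}\label{sec:coh}

\subsection*{First-order equivalences}
In this subsection we assume that $\hK$ has a codereliction. Put $e_0=\bw_I$, $e_1=\bd_I$ and $j=e_0+e_1$. By \eqref{eq:dist} and (S), we have $e_0\cdot e_0=e_0$, $e_1\cdot e_1=e_1$ and $e_0\cdot e_1=0$. So $(e_0)_M$ and $(e_1)_M$ are orthogonal idempotents in $\hK$ for every module $M$.

Call $M$ \emph{affine} if $j_M$ is an equivalence. Call it \emph{split} if, for $k=0,1$, there are maps $i_k\colon M_k\to M$ and $r_k\colon M\to M_k$ with $i_kr_k=(e_k)_M$ and $r_ki_k=1$. Then $i=[i_0,i_1]$ and $r=(r_0,r_1)$ satisfy $ir=j_M$ and $ri=1$. For example, $\oc A$ is split, with $i=[\bw,\bd]$ and $r=(\ww,\dd)$.

A morphism $u\colon M\to N$ of split modules has components $u_k=r_kui_k$, which satisfy $ui_k=i_ku_k$. We call $u$ a \emph{first-order equivalence} if $u_0$ and $u_1$ are equivalences.

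\begin{lemma}\label{lem:tower}\leavevmode
\begin{enumerate}
\item[(i)] If $M$ is split, there is a module morphism $\lambda\colon LM\to M$ whose underlying map is $i$, up to an equivalence $LM\simeq M_0\oplus M_1$. Any module morphism of this form is a first-order equivalence with split affine domain.
\item[(ii)] If $u\colon M\to N$ is a first-order equivalence and $P$ is affine, then $\M[P,u]$ is an equivalence.
\end{enumerate}
\end{lemma}

\begin{proof}
By (M2) we have a tower $\cdots\to M\to M$ in $\M$ with transition maps $j_M$. Choosing an isomorphism $j_M\cong ir$ identifies the underlying tower in $\K$ with the even terms of
\[
\cdots\xrightarrow{\ i\ }M\xrightarrow{\ r\ }M_0\oplus M_1\xrightarrow{\ i\ }M .
\]
The odd terms form a tower of equivalences, since $ri\cong1$. By cofinality, the bilimit exists in $\K$ and is $M_0\oplus M_1$, with first projection $i$. By (M1) it lifts to a bilimit $LM$ in $\M$, whose first projection we take as $\lambda$. For any $\lambda$ of the stated form, we have $\lambda(e_k)_{LM}=(e_k)_M\lambda$ and $\lambda$ has a retraction. So $e_k$ acts on $LM$ as the projection onto $M_k$, which proves (i).

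Let $P$ be affine. The category $\M[P,LM]$ is the bilimit of a tower of copies of $\M[P,M]$. By (M2), its transition functor $j_M\circ(-)$ is isomorphic to $(-)\circ j_P$, and so is an equivalence. Hence $\M[P,\lambda]$ is an equivalence. It follows that $u\lambda_M\cong\lambda_Nv$ for a module morphism $v\colon LM\to LN$. The underlying map of $v$ is $u_0\oplus u_1$, so $v$ is an equivalence by (M1). This gives (ii).
\end{proof}

The next lemma is where the chain rule is used.

\begin{lemma}\label{lem:H}
The pseudofunctor $H$ preserves split modules and first-order equivalences.
\end{lemma}

\begin{proof}
Let $(M,a)$ be split and put $\pi_k=(e_k)_M$. By (M3), $s_{HM}=\oc a\,\mm(\pp s\ot1)$. Since $\bw$ is a coalgebra morphism, $\pp e_0=\oc e_0\,\mm^0$, and so
\[
(e_0)_{HM}=\oc\pi_0=\oc i_0\,\oc r_0 .
\]
By (C), $\pp e_1=\bc(\bd e_1\ot\pp e_0)$. Using \eqref{eq:dist} and naturality of $\bc$, and then (S) and naturality of $\bd$, we obtain
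\[
(e_1)_{HM}=\bigl(\oc a\,\mm(\bd e_1\ot1)\bigr)*\bigl(\oc a\,\mm(\pp e_0\ot1)\bigr)=(\bd\pi_1\dd)*\oc\pi_0 .
\]
This is $i'r'$, where
\[
i'=\bc(\oc i_1\ot\oc i_0)(\bd\ot1)\colon M_1\ot\oc M_0\to\oc M,\qquad r'=(\dd\ot1)(\oc r_1\ot\oc r_0)\cc .
\]
Under the Seely equivalence $\oc M_1\ot\oc M_0\simeq\oc(M_1\oplus M_0)$, the maps $\bc(\oc i_1\ot\oc i_0)$ and $(\oc r_1\ot\oc r_0)\cc$ become $\oc[i_1,i_0]$ and $\oc(r_1,r_0)$, whose composite is the identity. Hence $r'i'=\dd\bd\ot1=1$. So $HM$ is split, with $(HM)_0=\oc M_0$ and $(HM)_1=M_1\ot\oc M_0$.

For a morphism $u$ of split modules, naturality gives $\oc u\,\oc i_0=\oc i_0\,\oc u_0$ and $\oc u\,i'=i'(u_1\ot\oc u_0)$. Thus $(Hu)_0=\oc u_0$ and $(Hu)_1=u_1\ot\oc u_0$, which are equivalences if $u_0$ and $u_1$ are.
\end{proof}

We apply the terms `split' and `affine' to objects of $\E$ through their underlying modules.

\begin{lemma}\label{lem:lift}
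Let $Z\in\E$ be split and let $\zeta\colon P\to Z$ be a first-order equivalence in $\M$, with $P$ affine. Then $P$ has an $H$-coalgebra structure making $\zeta$ a morphism in $\E$. For any such structure and any affine $Q\in\E$, the functor $\E[Q,\zeta]$ is an equivalence.
\end{lemma}

\begin{proof}
By Lemmas~\ref{lem:tower} and~\ref{lem:H}, the functor
\begin{equation}\label{eq:Hn}
\M[Q,H^n\zeta]\colon\M[Q,H^nP]\to\M[Q,H^nZ]
\end{equation}
is an equivalence for all $n\ge0$ and all affine $Q$. First take $Q=P$, and let $z\colon Z\to HZ$ be the structure map. The case $n=1$ provides $x\colon P\to HP$ and an invertible 2-cell $\bar\zeta\colon H\zeta\,x\cong z\zeta$. Using $\bar\zeta$, pseudonaturality and the constraints of $Z$, we obtain isomorphisms
\[
H^2\zeta\,\pp x\cong\pp z\zeta\cong Hz\,z\zeta\cong H^2\zeta\,Hx\,x,\qquad \zeta\dd x\cong\dd z\zeta\cong\zeta .
\]
By the cases $n=2$ and $n=0$, these come from unique isomorphisms $\pp x\cong Hx\,x$ and $\dd x\cong1$, which we take as the constraints of $P$. Their defining equations are the two axioms for $(\zeta,\bar\zeta)$ to be a coalgebra morphism.

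The two coalgebra axioms for $P$ are equations in $\M[P,H^3P]$ and $\M[P,HP]$. Whisker them with $H^3\zeta$ and $H\zeta$, and substitute the defining equations. Up to invertible cells made from $\bar\zeta$ and pseudonaturality, the results are the axioms for $Z$ precomposed with $\zeta$. So they hold, as \eqref{eq:Hn} is faithful.

Finally, $\E[Q,P]$ is the descent category of the truncated cosimplicial category $\M[Q,H^nP]$, $0\le n\le2$. Indeed, a morphism consists of an object at level $0$ and an isomorphism at level $1$, subject to equations at levels $2$ and $0$. The same holds for $Z$. The morphism $\zeta$ induces a pseudonatural transformation between these diagrams whose components are the equivalences \eqref{eq:Hn}. Hence it induces an equivalence of descent categories.
\end{proof}

\subsection*{The theorem and its consequences}

\begin{theorem}\label{thm:coh}
A linear exponential pseudocomonad on an additive $\K$ has a coherent codereliction if and only if $\hK$ has a codereliction. For any coherent codereliction, $DA$ is affine and composition with $\iota_A$ is an equivalence
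\begin{equation}\label{eq:up}
\E[Q,DA]\simeq\E[Q,FA]
\end{equation}
for every affine $Q\in\E$. In particular, any two coherent coderelictions are related by equivalences $DA\simeq D'A$ over $FA$, which are unique up to unique isomorphism.
\end{theorem}

\begin{proof}
Suppose that $\hK$ has a codereliction. Lemma~\ref{lem:lift}, applied to $Z=FA$ and the morphism $\lambda$ of Lemma~\ref{lem:tower}, gives $\iota_A\colon DA\to FA$ in $\E$ with underlying map $[\bw,\bd]$, up to an equivalence. Condition (i) is immediate. Condition (ii) holds because the components of $\mm(\iota_I\ot1)$ are $\bw\ww$ and $\bd\dd$.

Conversely, let $\iota$ be any coherent codereliction. By Lemma~\ref{lem:rec}, $\hK$ has a codereliction $\bd$ and $\iota_Aq_A^{-1}=[\bw,\bd]$. By Lemma~\ref{lem:tower}(i), $DA$ is affine and $\iota_A$ is a first-order equivalence. So Lemma~\ref{lem:lift} gives \eqref{eq:up}. The class of affine modules does not depend on $\iota$, because $\bd$ is unique in $\hK$. Uniqueness therefore follows from \eqref{eq:up}.
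\end{proof}

By \eqref{eq:up}, an equation between 2-cells in $\E[Q,DA]$, with $Q$ affine, holds as soon as it holds after whiskering with $\iota_A$. This supplies the structure and the equations which were omitted from Definition~\ref{def:coh}.

\begin{corollary}\label{cor:mod}
Let $\iota$ be a coherent codereliction.
\begin{enumerate}
\item[(i)] $D$ extends essentially uniquely to a pseudofunctor $\K\to\E$ making $\iota$ pseudonatural.
\item[(ii)] The maps $\mm$ lift to a pseudonatural family $t\colon DA\ot FB\to D(A\ot B)$ in $\E$. The associativity and right unit constraints of $\mm$ lift to $t$ and satisfy the corresponding axioms.
\item[(iii)] $\bd$ is a pseudonatural transformation on $\K$, and \textup{(L)}, \textup{(S)}, \textup{(C)} are witnessed by invertible modifications.
\end{enumerate}
\end{corollary}

\begin{proof}
As $F\colon\K\to\E$ is a pseudofunctor, (i) follows from \eqref{eq:up}. For (ii), let $R$ act on the first factor of each tensor product. Then $\mm$ is a pseudonatural family of morphisms in $\E$, and its constraints are 2-cells in $\E$ by the axioms for a lax monoidal pseudofunctor. The objects $DA\ot FB_1\ot\cdots\ot FB_n$ are affine. So \eqref{eq:up} provides $t$, an invertible modification $\iota t\cong\mm(\iota\ot1)$, and the lifted constraints with their axioms.

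For (iii), $q$ is now a pseudonatural equivalence, so $\iota q^{-1}=[u,\bd]$ is pseudonatural. The modification $qq^{-1}\cong1$ gives (L) and $\ww u\cong1$. A pseudonatural transformation out of a constant pseudofunctor is determined by its component at $0$, where $\ww$ is an equivalence. Hence there is an invertible modification $u\cong\bw$. From (ii) we get $qt\cong(\ww\ot\ww,\dd\ot\dd)(\iota\ot1)$. Substituting this in $\iota t\cong\mm(\iota\ot1)$ and restricting to the summand $A\ot\oc B$ gives (S). The isomorphism $\dd\kappa\iota\cong\dd\pp\iota$ in Lemma~\ref{lem:rec} is now a modification, and transposing it gives (C).
\end{proof}

\begin{corollary}\label{cor:tangent}
If $\hK$ has a codereliction, there is a pseudofunctor $T$ on the Kleisli bicategory with $TA=A\oplus A$ and, for $f\colon\oc A\to B$,
\[
Tf\cong\bigl(f\ot\ww,\ f\bc(1\ot\bd\dd)\bigr)\colon\oc(A\oplus A)\simeq\oc A\ot\oc A\to B\oplus B .
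\]
\end{corollary}

The components of $Tf$ are $f$ and its derivative. So the constraint $T(gf)\cong Tg\,Tf$ is a chain rule that is associative and unital.

\begin{proof}
Identify the Kleisli bicategory with the full sub-bicategory of cofree coalgebras in $\C$. Pseudonaturally in $X\in\C$, we have
\[
\C[X\ot DI,FA]\simeq\K[X\oplus X,A]\simeq\K[X,A\oplus A]\simeq\C[X,F(A\oplus A)] .
\]
So $F(A\oplus A)$ is an exponential $FA^{DI}$, and we let $T=(-)^{DI}$. Comparing transposes shows that the evaluation map $FA\ot FA\ot DI\to FA$ is $\bc(1\ot\mm(1\ot\iota_I))$. Its two components are $1\ot\ww$ and $\bc(1\ot\bd\dd)$, which gives the formula.
\end{proof}

\subsection*{$\infty$-categories}
Definition~\ref{def:coh} also makes sense for the $\infty$-categorical linear-non-linear adjunctions of \cite{HM}, with $R=FI$ and with $\E$ the $\infty$-category of $R$-modules in $\C$.

\begin{theorem}\label{thm:infty}
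Let $\K$ be a symmetric monoidal $\infty$-category with finite biproducts preserved by the tensor product in each variable. Let $\C$ be an $\infty$-category with finite products and $U\colon(\C,\times)\to(\K,\ot)$ a comonadic symmetric monoidal functor, with right adjoint $F$. The space of coherent coderelictions is contractible if the homotopy category $\hK$ has a codereliction, and is empty otherwise.
\end{theorem}

\begin{proof}
Lemmas~\ref{lem:rec} and~\ref{lem:H} are calculations in $\hK$, and Lemma~\ref{lem:tower} uses only (M1) and (M2). It remains to replace (M1)--(M3) and Lemma~\ref{lem:lift}.

Property (M1) is \cite[Corollaries~4.2.3.2 and~4.2.3.3]{HA}. For (M2), embed $\K$ in its presheaves with Day convolution. There, modules form a symmetric monoidal $\infty$-category with unit $R$ \cite[Theorem~4.5.2.1]{HA}, and $s$ defines an endomorphism of the unit, hence of the identity functor. For (M3), the functor $\E\to\M$ has a right adjoint, which applies $F$ and restricts scalars along the unit $R\to FUR$. It is comonadic by \cite[Theorem~4.7.3.5]{HA}, since $U$ is comonadic and the forgetful functors from modules are conservative and create limits.

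Assume that $\hK$ has a codereliction. By Lemma~\ref{lem:tower}, the affine modules are coreflective among the split ones, and the coreflection inverts exactly the first-order equivalences. The endofunctors preserving these maps form a monoidal $\infty$-category, which acts on split modules compatibly with the coreflection and contains $H$ by Lemma~\ref{lem:H}. A localisation compatible with an $\mathcal O$-monoidal structure extends to an adjunction of $\infty$-operads over $\mathcal O$ \cite[Proposition~2.2.1.9]{HA}. We apply the dual statement, with $\mathcal O$ the operad for left modules, and pass to $H$-coalgebras. This shows that the affine objects are coreflective among the split objects of $\E$, with counits that are first-order equivalences. As in Theorem~\ref{thm:coh}, coherent coderelictions are exactly the families of coreflections of the objects $FA$, and these form a contractible space.
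\end{proof}

\section{Adjoint coderelictions}\label{sec:adj}

We return to bicategories and assume in this section that $\K$ is locally cocartesian. Given adjunctions $\bd_A\dashv\dd_A$ with unit $\eta$ and counit $\varepsilon$, \cite[Propositions~7.3 and~7.4]{FGH} construct the 2-cells
\begin{align*}
\sigma\colon\ &\bd(1\ot\dd)\overset{\eta}{\To}\bd(\dd\bd\ot\dd)\cong\bd\dd\mm(\bd\ot1)\overset{\varepsilon}{\To}\mm(\bd\ot1),\\
\mu\colon\ &\bc(\bd\ot\pp)(1\ot\bw)\bd\To\bc(\bd\ot\pp)\cc\bd\cong\bc(\bd\dd\pp\ot\pp)\cc\bd\overset{\varepsilon}{\To}\bc(\pp\ot\pp)\cc\bd\cong\bc\cc\pp\bd\To\pp\bd .
\end{align*}
The first and last steps of $\mu$ are obtained, through the Seely equivalences, by applying $\oc$ to $(1,0)\To(1,1)$ and to the codiagonal $1+1\To1$. We call a codereliction in the sense of \cite[Definition~7.5]{FGH} an \emph{adjoint codereliction}. It is a pseudonatural $\bd$, left adjoint to $\dd$, for which $\eta$, $\sigma$ and $\mu$ are invertible.

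\begin{theorem}\label{thm:adj}
Let $\K$ be additive and locally cocartesian. The following are equivalent.
\begin{enumerate}
\item[(i)] Every $\dd_A$ has a left adjoint, and these form an adjoint codereliction.
\item[(ii)] $\hK$ has a codereliction $\bd$, and there is a 2-cell $\theta\colon\bd_I\To\mm^0$ such that $\dd\theta$ is invertible.
\end{enumerate}
In this case the left adjoints are the maps $\bd_A$ of \textup{(ii)}.
\end{theorem}

\begin{proof}
Assume (i). Passing to isomorphism classes gives a codereliction on $\hK$. As $\eta$ is invertible, so is $\dd\varepsilon$, and we may take $\theta$ to be $\bd\cong\bd\dd\mm^0\overset{\varepsilon}{\To}\mm^0$. Now assume (ii).

\emph{The adjunction.} Choose an isomorphism $\eta\colon1\cong\dd\bd$ and consider
\[
\varepsilon'\colon\bd_A\dd\cong\mm(\bd_I\ot1)\overset{\theta}{\To}\mm(\mm^0\ot1)\cong1 .
\]
Up to invertible cells, $\dd\varepsilon'$ is $\dd\theta\ot\dd$. By the mirror image of (S), $\varepsilon'\bd$ is similarly $\bd(\dd\theta\ot1)$. Both are invertible, and hence so are the two triangle composites for $\eta$ and $\varepsilon'$.

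Consider the functions $\alpha\mapsto\dd\alpha\circ\eta f$ and $\gamma\mapsto\varepsilon'g\circ\bd\gamma$ between 2-cells $\bd f\To g$ and 2-cells $f\To\dd g$. Their composites, in either order, are given by composition with a triangle composite. So they are bijections, and $\eta$ is the unit of an adjunction $\bd\dashv\dd$. Let $\varepsilon$ be its counit. Since $\eta$ is invertible,
\begin{equation}\label{eq:crit}
\varepsilon g\text{ is invertible whenever }g\text{ factors through }\bd\text{ up to isomorphism.}
\end{equation}

\emph{Pseudonaturality and $\sigma$.} The mates $\bd f\To\oc f\,\bd$ of the pseudonaturality cells of $\dd$ are composites of invertible cells with $\varepsilon\,\oc f\,\bd$. They are invertible by \eqref{eq:crit} and naturality in $\hK$. Mates respect composition, so $\bd$ is pseudonatural. Likewise, $\sigma$ is invertible by \eqref{eq:crit} and (S).

\emph{The 2-cell $\mu$.} Let $\nu\colon\bw\ww\cong\oc0\To1$ be induced by $0\To1_A$, and put $\varphi=\pp\bw\ww$. The 2-cell $1\ot\bw\To\cc$ is an isomorphism followed by $(1\ot\nu)\cc$. Therefore $\mu$ is an isomorphism followed by the whiskering with $\bd_A$ of
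\[
(\bd\dd\pp)*\varphi\xrightarrow{\ \varepsilon\pp\,*\,\pp\nu\ }\pp*\pp\xrightarrow{\ \nabla\ }\pp ,
\]
where $\nabla$ is the coalgebra 2-cell whose transpose is the codiagonal $1+1\To1$.

Let $\beta\colon\oc\bd\To\pp$ be the coalgebra 2-cell with transpose $\varepsilon_A\colon\bd\dd\To1$. By interchange,
\[
\varepsilon\pp\circ\bd\dd\beta=\beta\circ\varepsilon\,\oc\bd .
\]
Both $\bd\dd\beta$ and $\varepsilon\,\oc\bd$ become invertible on whiskering with $\bd_A$, by \eqref{eq:crit} and $\oc\bd\,\bd\cong\bd\bd$. The counit law gives $(f*\varphi)\bd\cong\bc(f\bd\ot\pp\bw)$ naturally in $f$. Hence $(\alpha*\varphi)\bd$ is invertible whenever $\alpha\bd$ is. It follows that $\mu$ is invertible if and only if $\psi\bd$ is, where
\[
\psi=\nabla\circ(\beta*\pp\nu)\colon\oc\bd*\varphi\To\pp .
\]

Now $\psi$ is a coalgebra 2-cell, with transpose $[\varepsilon,\nu]\colon\bd\dd+\bw\ww\To1$. This transpose is invertible on $\bd$, because $\varepsilon\bd$ is invertible and $\ww\bd\cong0$. It is invertible on $\bw$, because $\dd\bw\cong0$ and $\nu\bw$ is induced by a 2-cell between maps $0\to A$. Take the coalgebra morphism $\iota_A$ provided by Theorem~\ref{thm:coh}, whose components are $\bw$ and $\bd$. We have shown that the transpose of $\psi\iota_A$ is invertible. Hence $\psi\iota_A$ is invertible, and so is its component $\psi\bd$.
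\end{proof}

\section{Free exponentials}\label{sec:free}

Assume now that the forgetful 2-functor $U\colon\Com\to\K$ from symmetric pseudocomonoids has a right biadjoint $F$. If $U$ is comonadic, the induced pseudocomonad is linear exponential \cite[Theorem~4.27]{FGH}. As in dimension one, this proviso is unnecessary.

\begin{lemma}\label{lem:beck}
The 2-functor $U$ is comonadic.
\end{lemma}

\begin{proof}
By the dual of Beck's theorem for pseudomonads \cite{LMV}, it suffices that $U$ reflects adjoint equivalences and creates $U$-absolute descent objects. The first condition holds by transport of structure. For the second, suppose that a diagram of comonoids $X_k$ has an absolute bilimit $P$ in $\K$. Applying the pseudofunctor $(-)^{\ot n}$ shows that $P^{\ot n}$ is the bilimit of the $X_k^{\ot n}$ for every $n\ge0$. So the comultiplications, counits and constraints of the $X_k$ induce corresponding data on $P$, essentially uniquely. The axioms hold because the projections are jointly faithful on 2-cells. The same bilimits identify comonoid morphisms into $P$, and their 2-cells, with cones of such.
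\end{proof}

We may thus identify $\C$ with $\Com$, and it remains to construct some comonoids.

\subsection*{Graded comonoids}
Let $N=\{0,1,2\}$ with $k\dotplus l=\min(k+l,2)$. A \emph{graded comonoid} $G$ consists of objects $G_k$ for $k\in N$, maps $G_{k\dotplus l}\to G_k\ot G_l$ and $G_0\to I$, and the constraints and axioms of a symmetric pseudocomonoid for each tuple of degrees. Morphisms are defined similarly.

Put $\Sigma G=G_0\oplus G_1\oplus G_2$. By additivity, $(\Sigma G)^{\ot n}$ is the product of the objects $G_{k_1}\ot\cdots\ot G_{k_n}$. So the data of $G$ assemble into a comonoid structure on $\Sigma G$, each component of each axiom being an axiom for $G$. In the same way, graded morphisms induce comonoid morphisms. If $G_2=0$, the data and axioms for $G$, and for morphisms out of $G$, need only be given in total degree at most $1$. In total degree $2$ their domain is an initial object.

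We use the following instances.
\begin{enumerate}
\item[(a)] For $A\in\K$, let $G^A=(I,A,0)$, with identities as maps and constraints in total degree at most~$1$. Put $DA=\Sigma G^A=I\oplus A$. Its counit is the first projection. Every $f\colon A\to B$ gives a comonoid morphism $1\oplus f\colon DA\to DB$.
\item[(b)] For a comonoid $X$ with counit $\ww$, there is a graded morphism $(\ww,1,0)\colon G^I\ot X=(X,X,0)\to G^X$. In degree $0$ it is the comonoid morphism $\ww$, and its 2-cells in total degree $1$ are the unit constraints of $X$. Its axioms in that degree are the triangle axiom for $X$ and its usual consequences, which relate the unit constraints to the associativity and symmetry constraints. We obtain a comonoid morphism $\ww\oplus1\colon DI\ot X\to DX$.
\item[(c)] Let $Z=I\oplus I\oplus I$ be $\Sigma$ of the constant graded comonoid $(I,I,I)$. The graded morphism $(1,1,0)\colon G^I\to(I,I,I)$ shows that the inclusion $DI\to Z$ of the first two summands is a comonoid morphism. The diagonal $I\to Z$ is also one, since each component of the required data and axioms is an identity.
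\end{enumerate}

\begin{theorem}\label{thm:free}
Let $\K$ be an additive symmetric monoidal bicategory with cofree symmetric pseudocomonoids, and let $\oc=UF$.
\begin{enumerate}
\item[(i)] The pseudocomonad $\oc$ is linear exponential and has an essentially unique coherent codereliction.
\item[(ii)] There is a map $\rho\colon I\to\oc I$ with $\dd\rho\cong0$ and $\mm^0\cong\bw+\bd+\rho$. Consequently $1_{\oc A}\cong\bw\ww+\bd\dd+\rho_{\oc A}$ for all $A$.
\item[(iii)] If $\K$ is locally cocartesian, then $\bd\dashv\dd$ and $\bd$ is a codereliction in the sense of \cite[Definition~7.5]{FGH}.
\end{enumerate}
\end{theorem}

\begin{proof}
For (i), let $\iota_A\colon DA\to FA$ be the comonoid morphism whose transpose is the projection $\pi_A\colon I\oplus A\to A$. It preserves counits, so $(\ww,\dd)\iota_A=1$. By (a) and (b), we have comonoid morphisms
\[
DI\ot FA\xrightarrow{\ \mm(\iota_I\ot1)\ }FA,\qquad
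DI\ot FA\xrightarrow{\ \ww\oplus1\ }D(\oc A)\xrightarrow{\ 1\oplus\dd\ }DA\xrightarrow{\ \iota_A\ }FA .
\]
Both have transpose $\pi_I\ot\dd$, so they are isomorphic. Lemma~\ref{lem:rec} now gives a codereliction on $\hK$ with $\iota_A=[\bw,\bd]$, and Theorem~\ref{thm:coh} applies.

For (ii), let $\xi\colon Z\to FI$ be the comonoid morphism whose transpose is the projection onto the summand of degree $1$. Its restriction to $DI$ has transpose $\pi_I$, and so is isomorphic to $\iota_I$. Thus $\xi\cong[\bw,\bd,\rho]$ for some $\rho$ with $\dd\rho\cong0$. The composite of $\xi$ with the diagonal $I\to Z$ is a comonoid morphism with transpose $1_I$, and so is isomorphic to $\mm^0$. This composite is $\bw+\bd+\rho$. Letting it act on $\oc A$ gives the last formula.

For (iii), let $\theta\colon\bd\To\bw+\bd+\rho\cong\mm^0$ be the coprojection. Then $\dd\theta$ is, up to isomorphism, the coprojection $1\To0+1+0$, which is invertible. Apply Theorem~\ref{thm:adj}.
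\end{proof}

\section{Enriched profunctors and further examples}\label{sec:ex}

\subsection*{Enriched profunctors}
Let $\V$ be a complete and cocomplete symmetric monoidal closed category. Write $SA$ for the free symmetric strict monoidal $\V$-category on a small $\V$-category $A$.

\begin{corollary}\label{cor:prof}
The bicategory $\V\text{-}\Prof$ has a linear exponential pseudocomonad with $\oc A=SA$. It has an essentially unique coherent codereliction, and $\bd_A(\alpha,a)=SA[\alpha,\langle a\rangle]$ is an adjoint codereliction.
\end{corollary}

\begin{proof}
The bicategory is compact closed \cite{DS} and disjoint unions are biproducts, so it is additive. Sums of profunctors are pointwise coproducts, so it is locally cocartesian.

We construct cofree comonoids as in \cite[Theorem~8.1]{FGH}. A symmetric pseudomonoid structure on $B$ is a symmetric monoidal structure, cocontinuous in each variable, on the presheaf $\V$-category $PB$. Pseudomonoid morphisms correspond to cocontinuous symmetric strong monoidal $\V$-functors. By the universal property of Day convolution \cite{IK}, such functors $P(SA)\to PB$ correspond to symmetric strong monoidal functors $SA\to PB$, and hence to $\V$-functors $A\to PB$. So $SA$ is the free symmetric pseudomonoid on $A$. By duality, $S(A^{\mathrm{op}})^{\mathrm{op}}\cong SA$ is the cofree symmetric pseudocomonoid, with $\dd_A(a,\alpha)=SA[\langle a\rangle,\alpha]$. The stated profunctor is the left adjoint of $\dd_A$, and Theorem~\ref{thm:free} applies.
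\end{proof}

For $\V=\mathsf{Set}$ this is \cite[Theorem~8.6]{FGH}, now with uniqueness and with the coherent chain rule of Corollary~\ref{cor:tangent}.

\subsection*{Necessity of the hypotheses}
The following examples are locally ordered and locally cocartesian. In such a setting, a linear exponential comonad that is monotone on hom-sets is a linear exponential pseudocomonad.

\begin{example}[Freeness]
Let $G=\{1,g\}$ be the group of order two. The forgetful functor to $\mathsf{Rel}$ from commutative comonoids with a $G$-action has a right adjoint. This gives a linear exponential comonad in which $\oc A$ is the set of finite multisets on $G\times A$. The dereliction relates $[(1,a)]$ to $a$. Its converse $\bd$ is a natural left adjoint satisfying (L) and (S), and so is the only candidate for a codereliction.

The map $\pp$ relates $\sum_kh_k\alpha_k$ to $[(h_1,\alpha_1),\dots,(h_n,\alpha_n)]$. So $\pp\bd$ relates $a$ to $[(g,[(g,a)])]$. But the right-hand side of (C) relates $a$ only to multisets containing $(1,[(1,a)])$. Hence there is no codereliction, although all of \cite[Hypothesis~7.1]{FGH} holds.
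\end{example}

\begin{example}[The 2-cell $\theta$]
On the category of sup-lattices, let $Q$ be the linear exponential comonad of down-sets and let $\mathrm{Sym}$ be the symmetric algebra functor. By \cite{GL}, $\oc A=QA\ot\mathrm{Sym}A$ is a linear exponential comonad with a codereliction. The inclusion of $Q$ in degree $0$ is a morphism of linear exponential comonads, and $\bd_A$ is $\bw$ tensored with the inclusion of $A$ in degree $1$. This comonad is monotone, so it has a coherent codereliction by Theorem~\ref{thm:coh}. However, $\mm^0$ lies in degree $0$ and $\bd_I\neq0$ lies in degree $1$, so $\bd_I\not\le\mm^0$. By Theorem~\ref{thm:adj} there is no adjoint codereliction.
\end{example}

\begin{example}[Additivity]
Give $\mathsf{Rel}$ the tensor product $A+B+A\times B$, with unit $\varnothing$. It has biproducts, but this tensor product does not preserve them. Its commutative comonoids are the non-counital commutative comonoids for $\times$, and the cofree one on $B$ is the set of non-empty finite multisets on $B$. Here $I=\oc I=\varnothing$, so (S) with $A=I$ says that $\bd_B\dd_B=1$. This is impossible for non-empty $B$, since $\dd_B$ relates only singleton multisets. Thus Theorem~\ref{thm:free} fails if the tensor product is not required to preserve biproducts.
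\end{example}

\end{document}
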